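\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem*{problem*}{Problem}

\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}

\title[Non-abelian expansion of random complexes]
{Non-abelian coboundary expansion\\ of random 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 2-complex is a coboundary expander over a metric group $G$ if every labelling of its edges by elements of $G$ that is almost consistent on the faces is proportionally close to a trivial labelling. The Linial--Meshulam complex $Y(n,p)$ is known to expand over each fixed finite group when $p\gg\log n/n$, but it cannot expand over all groups when $p\le n^{-1/2-\varepsilon}$. We prove that for $p\ge cn^{-1/2}$ and $c>3\sqrt3/16$ it expands, with one constant, over all discrete groups, all symmetric groups with the Hamming metric and all unitary groups with the Hilbert--Schmidt metric. The constant tends to its optimal value $1$ as $c\to\infty$. It follows that the local resilience of simple connectivity tends to $1/3$.
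\end{abstract}

\maketitle

Throughout, $G$ is a group with a bi-invariant metric $d$, and $|g|=d(g,1)$. We say that $G$ is of \emph{negative type} if there is a map $\iota$ from $G$ to a real Hilbert space such that $d(g,h)=\|\iota(g)-\iota(h)\|^2$. Every group with the $\{0,1\}$-valued metric is of negative type. So is $\mathrm{Sym}(N)$ with the normalized Hamming metric, where $\iota$ is a multiple of the permutation matrix. By Schoenberg's theorem, so is $\mathrm U(N)$ with the Hilbert--Schmidt metric.

Let $V$ be a set of $n$ vertices. All our complexes contain the complete graph on $V$, and we identify them with their sets of 2-faces. The complex with all $\binom n3$ faces is denoted by $K$. A \emph{cochain} is a map $\phi\colon V^2\to G$ with $\phi(xx)=1$ and $\phi(yx)=\phi(xy)^{-1}$. The number
$$t(xyz)=|\phi(xy)\phi(yz)\phi(zx)|$$
is symmetric in $x,y,z$. The \emph{defect} of $\phi$ on a complex $Y$ and its \emph{distance} from the coboundaries are
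$$\df_Y\phi=\frac1{|Y|}\sum_{xyz\in Y}t(xyz),\qquad
\dist\phi=\inf_{g\colon V\to G}\binom n2^{-1}\sum_{\{x,y\}}d\bigl(g(x)\phi(xy),g(y)\bigr).$$
Let $h(Y)$ be the largest number such that $\df_Y\phi\ge h(Y)\dist\phi$ for every group $G$ of negative type and every cochain $\phi$. For symmetric groups this inequality says that a covering of the 1-skeleton in which most lifted faces close up is near the trivial covering, however many sheets it has. This kind of stability was introduced by Dinur and Meshulam~\cite{DM} and developed by Chapman and Lubotzky~\cite{CL}.

We record three standard observations. First, taking $g(x)=\phi(ox)$ and averaging over $o\in V$ gives
\begin{equation}\label{cone}
\dist\phi\le\df_K\phi .
\end{equation}
Second, if $h(Y)>0$ then $Y$ is simply connected. Indeed, give $\pi_1(Y,o)$ the $\{0,1\}$-valued metric, and let $\phi(xy)$ be the class of the loop $oxyo$. This \emph{universal cochain} has defect $0$, and it has distance $0$ only if $\pi_1(Y,o)$ is trivial. Third, \eqref{cone} is asymptotically tight~\cite{LM}. Split $V$ into three almost equal parts, and let the \emph{tripartite cochain} be the $\mathbb Z/2$-valued indicator of the edges between the first two. Then $t=1$ exactly on the triples that meet all three parts, so $\df_K\phi=2/9+o(1)$. These triples include $\lfloor n/3\rfloor^2$ edge-disjoint ones, so $\dist\phi=2/9+o(1)$ as well.

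We are interested in $h(Y)$ for the random complex $Y(n,p)$ of Linial and Meshulam~\cite{LM}, whose faces are present independently with probability $p$. The abbreviation a.a.s.\ means with probability $1-o(1)$ as $n\to\infty$. Over a fixed finite group, expansion for $p\gg\log n/n$ is proved by counting cochains (see \cite{LM,DK,M}). No such count is available when the group may depend arbitrarily on the complex, and then the answer changes. Babson, Hoffman and Kahle~\cite{BHK} showed that for $p\le n^{-1/2-\varepsilon}$ the complex is a.a.s.\ not simply connected, so $h=0$. After earlier bounds in \cite{BHK,GW,KPS}, Luria and Peled~\cite{LP} proved simple connectivity for $p\ge cn^{-1/2}$ with $c>3\sqrt3/16$, and conjectured that this constant is sharp.

The stability of $Y(n,p)$ in permutations was taken up by Chapman and Peled~\cite{CP}, who related it to non-sofic groups. The usual tool for bounds that do not depend on the group is the cone method \cite{G,DM,DD}. It needs fillings of bounded area, and for $p=O(n^{-1/2})$ most triangles have none. We ask from which $p$ on $h(Y(n,p))$ is bounded away from zero, and we prove the following two results.

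\begin{theorem}\label{th1}
For every $c>3\sqrt3/16$ there is $\eta>0$ such that $h(Y(n,p))\ge\eta$ a.a.s.\ whenever $p\ge cn^{-1/2}$.
\end{theorem}

\begin{theorem}\label{th2}
For every $\varepsilon>0$ there is $C$ such that, for $p\ge Cn^{-1/2}$, the complex $Y=Y(n,p)$ a.a.s.\ satisfies
$$(1-\varepsilon)\df_K\phi\le\df_Y\phi\le(1+\varepsilon)\df_K\phi$$
for all groups of negative type and all cochains $\phi$. In particular, $h(Y(n,p))\to1$ in probability if $np^2\to\infty$.
\end{theorem}

By \cite{BHK}, the exponent $1/2$ cannot be improved in either theorem. The constant in Theorem~\ref{th1} is best possible if the conjecture of Luria and Peled holds.

Both proofs use the graph of edges that lie in the links of two given vertices, as in \cite{BHK}. At our density this graph need not be connected. We keep only a component of linear size and treat what remains in a second round of exposure. This technique was used for random triangular groups by Antoniuk, \L uczak and \'Swi\c atkowski~\cite{ALS}, and giant components of link intersections also appear in \cite{GW}. The constant $3\sqrt3/16$ comes from Tutte's enumeration of triangulations, as in \cite{LP}. The pairing of faces along an edge in the proof of Theorem~\ref{th2} is familiar from the refutation of random 3-SAT formulas (see \cite{FO}).

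Paths in a giant component have logarithmic length, so we cannot afford to add up errors along them. We use the following form of the discrete Cheeger inequality instead. A multigraph on $W$ is an \emph{$a$-expander} if at least $a|S|$ edges leave each $S\subseteq W$ with $|S|\le|W|/2$.

\begin{lemma*}
Let $H$ be an $a$-expander on $W$ with maximum degree at most $D$, and let $G$ be of negative type. Then every $f\colon W\to G$ satisfies
$$\frac1{|W|}\sum_{x,y\in W}d(f(x),f(y))\le\frac{4D}{a^2}\sum_{xy\in H}d(f(x),f(y)).$$
\end{lemma*}

\begin{proof}
Let $F$ be $\iota\circ f$ minus its mean. The left side equals $2\sum_x\|F(x)\|^2$. The sum on the right is the quadratic form of the Laplacian of $H$ at $F$. The second smallest eigenvalue of this Laplacian is at least $a^2/(2D)$ (see \cite{HLW}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
It is enough to show that for $Y=Y(n,cn^{-1/2})$, a.a.s., all cochains satisfy
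\begin{equation}\label{goal}
\dist\phi=O(n^{-5/2}\Sigma),\qquad\text{where }\Sigma=\sum_{xyz\in Y}t(xyz).
\end{equation}
All implied constants in this proof depend only on $c$. Indeed, $Y(n,p)$ can be coupled to contain $r=\lfloor p\sqrt n/c\rfloor$ face-disjoint complexes, each distributed as $Y(n,cn^{-1/2})$. By Markov's inequality, a.a.s.\ at least half of them satisfy \eqref{goal}. Since a.a.s.\ $|Y(n,p)|=O(rn^{5/2})$, summing these inequalities gives the theorem.

Write $c=c_1+c_2$ with $c_1>3\sqrt3/16$ and $c_2>0$, and put $p_i=c_in^{-1/2}$. We may assume that $Y$ contains independent complexes $Y_1=Y(n,p_1)$ and $Y_2=Y(n,p_2)$. Let $\delta=10^{-6}$.

\smallskip
\emph{Discs.} Tutte~\cite{T} proved that a triangle with labelled corners has
$$N_k=\frac{2\,(4k+1)!}{(k+1)!\,(3k+2)!}=\Bigl(\frac{256}{27}+o(1)\Bigr)^k$$
simplicial triangulations with $k$ unlabelled inner vertices. Each has $2k+1$ faces and no nontrivial automorphism fixing the corners. As $c_1^2>27/256$, we can fix $k$ with $\lambda=N_kc_1^{2k+2}\ge12\delta^{-4}$.

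Let $u,u',v,w$ be distinct vertices. A \emph{disc} with \emph{poles} $(u,u')$ and \emph{equator} $\{v,w\}$ consists of the face $u'vw$ and a triangulation of $uvw$ with $k$ inner vertices from $V\setminus\{u,u',v,w\}$. The poles are part of the data. Put $m=n-2$. The expected number of discs in $Y_1$ with given poles and equator is $\theta=(\lambda+o(1))/n$. With only the poles given it is $\mu=\theta\binom m2$.

Fix a disc $\Delta$ with poles $(u,u')$ and equator $\{v,w\}$, and condition on $\Delta\subseteq Y_1$. The expected number of discs $\Delta'\subseteq Y_1$ that share exactly $j$ vertices and $f$ faces with $\Delta$ is
$$O\bigl(n^{k+4-j}p_1^{2k+2-f}\bigr)=O\bigl(n^{3-j+f/2}\bigr).$$
We apply this to three kinds of discs, recalling that a simple plane graph on $j\ge3$ vertices has at most $2j-4$ regions.
\begin{itemize}
\item[(a)] $\Delta'$ shares a face with $\Delta$. The common faces are bounded regions of a plane graph on at most $j$ vertices, so $f\le2j-5$. The expectation is $O(n^{1/2})$.
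\item[(b)] $\Delta'\ne\Delta$ has the same poles as $\Delta$ and shares a face with it. If $u'vw\notin\Delta'$, the common faces avoid the common vertex $u'$, so $f\le2(j-1)-5$. If $u'vw\in\Delta'$, the equators coincide, and the other $f-1$ common faces do not fill the triangle $uvw$. Their edges and the sides of $uvw$ then form a plane graph on at most $j-1$ vertices with at least $f+1$ regions. In both cases $f\le2j-7$, and the expectation is $O(n^{-1/2})$.
\item[(c)] $\Delta'$ has the same poles as $\Delta$, and its equator meets $\{v,w\}$. Apart from $\Delta$ and the discs in (b), these have $j\ge3$ and $f=0$. The expectation is $O(1)$.
\end{itemize}

Let $A$ be a large constant. Call a family of discs \emph{admissible} if each face lies in at most $A\sqrt n$ of them, discs with the same poles are face-disjoint, and for given poles each vertex lies on the equators of at most $A$ discs. Let $M$ be the largest size of an admissible family in $Y_1$.

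We obtain an admissible family by discarding every $\Delta$ that has more than $A\sqrt n$ discs of kind (a), or some disc of kind (b), or more than $A$ discs of kind (c). By Markov's inequality we can therefore choose $A$ so that $\E M\ge(1-\delta^2/2)n(n-1)\mu$ for large $n$. This is of order $n^3$. Adding one face to $Y_1$ changes $M$ by at most $A\sqrt n$, so the Efron--Stein inequality gives $\operatorname{Var}M\le\binom n3p_1A^2n=O(n^{7/2})$. Hence a.a.s.\ there is an admissible family of at least $(1-\delta^2)n(n-1)\mu$ discs. We fix one. Let $H_{uu'}$ be the multigraph on $V\setminus\{u,u'\}$ formed by the equators of its discs with poles $(u,u')$.

\smallskip
\emph{Expanders of linear size.} We use the following bound \cite[Lemma 2.46]{JLR}. If a binomial random set is expected to contain $\nu$ members of a given family of sets, then it contains $\nu+s$ pairwise disjoint members with probability at most $\exp(-s^2/(2\nu+2s/3))$.

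Fix poles $(u,u')$ and a partition $(S,\bar S)$ of the other $m$ vertices. The discs whose equator does not cross the partition have $\nu=\mu-\theta|S||\bar S|$. So the number of edges of $H_{uu'}$ that do not cross it is at most
\begin{equation}\label{inside}
\mu-\theta|S||\bar S|+\delta^2\mu,
\end{equation}
except with probability $\exp(-\delta^4\mu/3)\le e^{-(2-o(1))n}$. Thus a.a.s.\ the bound \eqref{inside} holds for all poles and all partitions.

Taking $S=\emptyset$, we see that each $H_{uu'}$ has at most $(1+\delta^2)\mu$ edges. The average is at least $(1-\delta^2)\mu$. Hence for all but a $2\delta$ fraction of the pairs $(u,u')$ there are at least $(1-\delta)\mu$ edges. Call such pairs \emph{rich}. If $(u,u')$ is rich and $s=\min(|S|,|\bar S|)\ge4\delta m$, the number of crossing edges satisfies
\begin{equation}\label{cut}
e(S,\bar S)\ge\theta|S||\bar S|-2\delta\mu\ge\theta\Bigl(\frac{sm}2-\delta m^2\Bigr)\ge\frac{\theta ms}4\ge2s .
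\end{equation}

For a rich pair, let $U$ be a maximal set with $|U|<4\delta m$ and $e(U,\bar U)\le|U|$, and put $W_{uu'}=\bar U$. We claim that $W_{uu'}$ induces a $1$-expander. Otherwise some $S\subseteq\bar U$ with $|S|\le|\bar U|/2$ sends fewer than $|S|$ edges to $\bar U\setminus S$. Then fewer than $|U'|$ edges leave $U'=U\cup S$, so $|U'|\ge4\delta m$ by maximality. Also $|U'|\le(1/2+2\delta)m$, so the complement of $U'$ has at least $\max(4\delta m,|U'|/2)$ vertices. This contradicts \eqref{cut}.

Call $(u,v,u',w)\in V^4$ \emph{good} if $(u,u')$ is rich and $v,w\in W_{uu'}$. At most $11\delta n^4$ quadruples are not good. For a cochain $\phi$ put
$$q(u,v,u',w)=|\phi(uv)\phi(vu')\phi(u'w)\phi(wu)|
=d\bigl(\phi(uv)\phi(vu'),\,\phi(uw)\phi(wu')\bigr).$$
The product of $\phi$ around a disc is a product of conjugates of the products around its faces. So for a disc with poles $(u,u')$ and equator $\{v,w\}$, the number $q(u,v,u',w)$ is at most the sum of $t$ over its faces. Apply the Lemma to the map $v\mapsto\phi(uv)\phi(vu')$ on $W_{uu'}$, and sum over the rich pairs. Each face is used at most $A\sqrt n$ times, so every cochain satisfies
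\begin{equation}\label{squares}
\sum_{\text{good}}q(u,v,u',w)\le4A^2n^{3/2}\,\Sigma .
\end{equation}

\smallskip
\emph{The second round.} Call $(u,v)$ a \emph{root} if $(u,v,u',w)$ is good for all but at most $22\delta n^2$ pairs $(u',w)$. There are at least $n^2/2$ roots. Split $V$ into almost equal halves $V_1,V_2$. Given a root, join $w\in V_1$ to $u'\in V_2$ when $(u,v,u',w)$ is good. Then delete the vertices with more than $n/100$ non-neighbours on the other side. There are at most $4400\delta n<n/100$ of them. Let $B$ be the resulting bipartite graph and $X$ its vertex set. Both depend only on $Y_1$ and the root.

For any $z\in V$, both sides of $B-z$ have at least $0.48n$ vertices. So at least $0.48ns-s^2/2-ns/100\ge ns/5$ edges of $B-z$ leave any set of $s\le n/2$ of its vertices.

Now expose $Y_2$. Let $B^z$ be the spanning subgraph of $B-z$ formed by the edges $xy$ with $xyz\in Y_2$. By Chernoff's bound, fewer than $np_2s/10$ of its edges leave a given set of size $s\le n/2$ with probability at most $\exp(-np_2s/40)$. There are at most $n^s$ such sets. Using Chernoff's bound also for the degrees, we find that a.a.s.\ the following hold for all roots:
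\begin{itemize}
\item every $B^z$ is an $(np_2/10)$-expander;
\item every pair of vertices lies in at most $2np_2$ faces of $Y_2$, and at least $np_2/2$ of these have their third vertex in $X$.
\end{itemize}

Let $\phi$ be any cochain. For a root $(u,v)$, define $\psi\colon X\to G$ by $\psi(w)=\phi(uw)$ on $V_1$ and $\psi(u')=\phi(uv)\phi(vu')$ on $V_2$. For $xy\in B$, the number $b(xy)=d(\psi(x)\phi(xy),\psi(y))$ is the value of $q$ at the corresponding good quadruple. By \eqref{squares} we can choose the root so that
$$\sum_{xy\in B}b(xy)=O(n^{-1/2}\Sigma).$$

For $z\in V$ and $x\in X\setminus\{z\}$, let $f_z(x)=\psi(x)\phi(xz)$. On the edges of $B^z$ we have $d(f_z(x),f_z(y))\le t(xyz)+b(xy)$. By the Lemma, $f_z$ has a value $g(z)$ for which the numbers $\rho(x,z)=d(f_z(x),g(z))$ satisfy
$$\sum_{x\in X\setminus\{z\}}\rho(x,z)\le\frac{800}{np_2}\sum_{xy\in B^z}\bigl(t(xyz)+b(xy)\bigr).$$
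Summing over $z$, we get
$$\sum_{x,z}\rho(x,z)\le\frac{800}{np_2}\Bigl(3\Sigma+2np_2\sum_{xy\in B}b(xy)\Bigr)=O(n^{-1/2}\Sigma).$$

Finally, if $xzz'\in Y_2$ and $x\in X$, then
$$d\bigl(g(z)\phi(zz'),g(z')\bigr)\le\rho(x,z)+t(xzz')+\rho(x,z').$$
Average this over the at least $np_2/2$ choices of $x$, and sum over all pairs $\{z,z'\}$. The result is
$$\binom n2\dist\phi\le\frac2{np_2}\Bigl(3\Sigma+2np_2\sum_{x,z}\rho(x,z)\Bigr)=O(n^{-1/2}\Sigma),$$
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix a small $\tau>0$, and let $C$ be large in terms of $\tau$. Put $D=np^2\ge C^2$. In this proof the implied constants are absolute, and the $o(1)$ terms do not depend on the cochain.

\smallskip
\emph{Properties of $Y$.} Let $N(vw)$ be the set of $u$ with $uvw\in Y$. A.a.s.\ all these sets have size $(1+o(1))np$. Let $L_u$ be the link of $u$, that is, the graph of pairs $vw$ with $u\in N(vw)$. For $u\ne u'$, the graph $L_{uu'}=L_u\cap L_{u'}$ on $V\setminus\{u,u'\}$ is distributed as $G(n-2,p^2)$. Let $L'_{uu'}$ be obtained from it by deleting all edges at vertices of degree greater than $2D$.

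A.a.s.\ each $L_{uu'}$ has fewer than $s=\lceil n/D\rceil$ such vertices. Indeed, the degrees of $s$ given vertices sum to more than $2sD$ with probability at most $e^{-sD/6}$, and $\binom nse^{-sD/6}\le e^{-n/12}$.

Le, Levina and Vershynin~\cite{LLV} proved that the following holds with probability at least $1-N^{-3}$ for the adjacency matrix $\mathbf A$ of $G(N,a/N)$. If edges at no more than $10N/a$ vertices are deleted, and the remaining graph has adjacency matrix $\mathbf A'$ and maximum degree $a'$, then $\|\mathbf A'-\E\mathbf A\|=O(\sqrt a+\sqrt{a'})$. A.a.s.\ this applies to all $L_u$, with nothing deleted, and to all $L'_{uu'}$.

Let $F$ map $V$ to a Hilbert space, with $\sum_vF(v)=0$. Write $\|F\|^2=\sum_v\|F(v)\|^2$ and $\mathcal E_H(F)=\sum_{vw\in H}\|F(v)-F(w)\|^2$. Our graphs omit at most two vertices of $V$, so the quadratic form of $\E\mathbf A$ at $F$ is $O(\|F\|^2)$. Therefore
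\begin{align}
\mathcal E_{L_u}(F)&\le(1+o(1))\,np\,\|F\|^2,\label{one}\\
\mathcal E_{L_{uu'}}(F)&\ge\sum_{v\ne u,u'}\deg_{L'_{uu'}}(v)\|F(v)\|^2-O(\sqrt D)\,\|F\|^2.\label{two}
\end{align}

Call $(u,v,u')$ \emph{bad} if two of its entries coincide, or if $v$ has degree less than $(1-\tau)D$ in $L'_{uu'}$. We claim that a.a.s.
\begin{equation}\label{fair}
\text{for all $u\ne v$, the triple $(u,v,u')$ is bad for at most $3\tau n$ vertices $u'$.}
\end{equation}
Fix $u\ne v$, and condition on a link $L_u$ whose degrees are all $(1+o(1))np$. For $u'\notin\{u,v\}$, the graph $L_{uu'}$ keeps each edge of $L_u-u'$ independently with probability $p$. If the triple is bad, then in $L_{uu'}$ either $v$ has degree outside $[(1-\tau)D,2D]$, or a neighbour of $v$ has degree above $2D$. This has probability $O(D)e^{-\Omega(\tau^2D)}\le\tau$.

Each unexposed face affects this event for at most three vertices $u'$. By \cite{GLSS}, if $r$ events are determined by independent variables, and each variable affects at most three of them, then the number that occur exceeds its mean by $\tau r$ with probability at most $e^{-2\tau^2r/3}$. This proves \eqref{fair}.

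\smallskip
\emph{Three averages.} Let $\phi$ be a cochain and $T=\df_K\phi$. Replacing $\phi(xy)$ by $g(x)\phi(xy)g(y)^{-1}$ changes neither $t$ nor $q$. By the proof of \eqref{cone}, we may thus assume that the lengths $\ell(xy)=|\phi(xy)|$ satisfy $\sum_{x,y}\ell(xy)\le n^2T$.

Let $\E$ now denote the average over ordered pairs $v\ne w$. Given such a pair, let $\alpha$ and $\beta$ be the uniform measures on $N(vw)$ and on $V$. Let $Q_0$, $Q_1$, $Q_2$ be the averages of $q(u,v,u',w)$ when $(v,w)$ is uniform and $(u,u')$ has law $\beta\times\beta$, $\alpha\times\beta$, $\alpha\times\alpha$, respectively. Since $q(u,v,u',w)\le t(uvw)+t(u'vw)$, we have $Q_0\le2T$.

Let $F_{uu'}$ be the map $v\mapsto\iota(\phi(uv)\phi(vu'))$ minus its mean over $V$. Then $q(u,v,u',w)=\|F_{uu'}(v)-F_{uu'}(w)\|^2$. Hence, up to factors $1+o(1)$, the numbers $Q_0$, $Q_1$, $Q_2$ equal
$$\frac2{n^3}\sum_{u,u'}\|F_{uu'}\|^2,\qquad
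\frac2{n^4p}\sum_{u,u'}\mathcal E_{L_u}(F_{uu'}),\qquad
\frac2{n^3D}\sum_{u\ne u'}\mathcal E_{L_{uu'}}(F_{uu'}).$$

Put $\bar\ell(u)=n^{-1}\sum_v\ell(uv)$. Since $\|\iota(\phi(uv)\phi(vu'))-\iota(1)\|^2\le\ell(uv)+\ell(u'v)$, we have
$$\|F_{uu'}(v)\|^2\le2\bigl(\ell(uv)+\ell(u'v)+\bar\ell(u)+\bar\ell(u')\bigr).$$
Badness is symmetric in $u$ and $u'$, and $\ell(uu)=0$. So by \eqref{fair}, the sum of $\|F_{uu'}(v)\|^2$ over the bad triples is $O(\tau n^3T)$. Now \eqref{one} and \eqref{two} give
\begin{equation}\label{Q}
Q_1\le Q_0+O(\tau T),\qquad Q_2\ge Q_0-O(\tau T).
\end{equation}

\smallskip
\emph{The other diagonal.} For a pair $v\ne w$, put $x_u=\iota(\phi(vu)\phi(uw))$ and $y=\iota(\phi(vw))$. By bi-invariance,
$$\|x_u-x_{u'}\|^2=q(u,v,u',w),\qquad\|x_u-y\|^2=t(uvw).$$
Let $\bar x_\alpha$ and $\bar x_\beta$ be the means of $x_u$ under $\alpha$ and $\beta$. The corresponding variances have averages $Q_2/2$ and $Q_0/2$. Therefore
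$$0\le R:=\E\|\bar x_\alpha-\bar x_\beta\|^2=Q_1-\frac{Q_0+Q_2}2 .$$
Together with \eqref{Q}, this shows that $R$ and $|Q_2-Q_0|$ are both $O(\tau T)$.

The averages of $t(uvw)$ when $u$ has law $\alpha$ or $\beta$ are
$$T_\alpha=\frac{Q_2}2+\E\|\bar x_\alpha-y\|^2,\qquad T_\beta=\frac{Q_0}2+\E\|\bar x_\beta-y\|^2 .$$
By the Cauchy--Schwarz inequality,
$$|T_\alpha-T_\beta|\le\tfrac12|Q_2-Q_0|+R+2\sqrt{RT_\beta}=O(\sqrt\tau\,T).$$
Since $T_\alpha=(1+o(1))\df_Y\phi$ and $T_\beta=(1-2/n)T$, the first assertion follows when $\tau$ is small enough. With \eqref{cone} it gives $h(Y)\ge1-\varepsilon$. The tripartite cochain gives $h(Y)\le1+\varepsilon+o(1)$.
\end{proof}

The two theorems show that simple connectivity survives adversarial deletions. The \emph{local resilience} of a simply connected complex is the supremum of all $\kappa$ such that it stays simply connected after any deletion that takes at most a $\kappa$ fraction of the faces at each edge.

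\begin{cor*}
If $p\ge cn^{-1/2}$ with $c>3\sqrt3/16$, then the local resilience of $Y(n,p)$ is a.a.s.\ at least a positive constant depending on $c$. If $np^2\to\infty$, it tends to $1/3$ in probability.
\end{cor*}

\begin{proof}
Suppose that such a deletion leaves a complex that is not simply connected, and let $\phi$ be its universal cochain. Take $g$ attaining $\dist\phi>0$, and let $E$ be the set of edges with $g(x)\phi(xy)\ne g(y)$. Every face of $Y$ with $t\ne0$ has been deleted and contains an edge of $E$. So there are at most $(1+o(1))\kappa np|E|$ such faces. As $|Y|=(1+o(1))\binom n2np/3$, we get $h(Y)\le(3+o(1))\kappa$. Both lower bounds follow.

For the upper bound, delete the faces on which the tripartite cochain has $t=1$. A.a.s.\ each edge loses at most a $1/3+o(1)$ fraction of its faces, and on the remaining complex this cochain is a cocycle but not a coboundary.
\end{proof}

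The assumption of negative type cannot be dropped for any fixed $c$. Let $p=cn^{-1/2}$ and fix $k$. Let $G$ be the group of 1-cycles modulo $2$ of the complete graph, and let $|g|$ be the least number of faces of $Y$ with total boundary $g$, truncated at $k$. Let $\phi(xy)$ be the cycle $oxyo$, so that $\df_Y\phi\le1$. If $xyz\notin Y$ and $t(xyz)<k$, then $xyz$ and some $f<k$ faces of $Y$ form a minimal 2-cycle modulo $2$. Pairing its faces along edges gives a connected closed surface, so the cycle has at most $(f+1)/2+2$ vertices. For a given triple this has probability $O(n^{-1/2})$. Hence a.a.s.\ $\dist\phi\ge\frac13\df_K\phi\ge k/3-o(1)$, and $k$ is arbitrary.

We close with what is not proved here. We give no lower bound on the threshold beyond that of \cite{BHK}. We also leave open the following question about symmetric groups alone, a version of the one studied in \cite{CP}.

\begin{problem*}
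Are there $\varepsilon,\eta>0$ such that $Y=Y(n,n^{-1/2-\varepsilon})$ a.a.s.\ satisfies $\df_Y\phi\ge\eta\dist\phi$ for all $N$ and all cochains with values in $\mathrm{Sym}(N)$?
\end{problem*}

A positive answer would show that the nontrivial group $\pi_1(Y)$ has no nontrivial finite quotient. It cannot come from an argument that uses only negative type, because such an argument would also apply to the universal cochain.

\end{document}
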